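\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\title{Excluded pivot-minors and nearly bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every graph $H$ there is a bipartite graph $H'$ such that every highly rank-connected graph containing $H'$ but not $H$ as a pivot-minor is a low-rank perturbation of a bipartite graph. Both the connectivity and the rank of the perturbation are linear in $|V(H)|$.

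We also prove that a highly rank-connected graph has no large complete pivot-minor if and only if it is a low-rank perturbation of a bipartite graph. The proofs do not use the structure theory of binary matroids.
\end{abstract}

\section{Introduction}

This paper is about the structure of graphs that exclude a pivot-minor. All adjacency matrices are over the binary field $\F$. The \emph{cut-rank} $\rho(X)$ of a set $X$ of vertices of a graph $G$ is the rank of the submatrix with rows $X$ and columns $V(G)-X$. The graph is \emph{$k$-rank-connected} if $\rho(X)=\min\{|X|,|V(G)-X|\}$ whenever $\rho(X)<k$. If $A$ is the adjacency matrix of $G$, we define
\[
\beta(G)=\min_{X\subseteq V(G)}\bigl(\rk A[X]+\rk A[V(G)-X]\bigr).
\]
So $G$ is bipartite exactly when $\beta(G)=0$, and any graph can be made bipartite by adding a matrix of rank $\beta(G)$ to $A$. We prove the following structure theorem.

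\begin{theorem}\label{main}
For every graph $H$ with $h\ge1$ vertices there is a bipartite graph $H'$ with the following property. If a $1500h$-rank-connected graph $G$ has $H'$ but not $H$ as a pivot-minor, then $\beta(G)\le 1500h$.
\end{theorem}

In other words, the highly connected members of any proper pivot-minor-closed class are either nearly bipartite or omit a fixed bipartite pivot-minor. The conclusion cannot be weakened much, because it excludes a pivot-minor by itself. Indeed, $\beta$ does not increase on taking pivot-minors and $\beta(K_n)\ge n-2$, so a graph with $\beta\le t$ has no $K_{t+3}$ pivot-minor. Some connectivity is needed, as the disjoint union of $H'$ and many triangles shows. The role of $H'$ is to rule out other proper pivot-minor-closed classes, such as circle graphs and the pivot-minors of line graphs~\cite{oumline}.

When $H$ is complete we can dispense with $H'$. This gives a characterisation, which can be viewed as a weak structure theorem for excluding a clique.

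\begin{theorem}\label{clique}
For every positive integer $n$ there exist $k$ and $t$ such that every $k$-rank-connected graph with no $K_n$ pivot-minor satisfies $\beta(G)\le t$.
\end{theorem}

We deduce Theorem~\ref{clique} from a companion to Theorem~\ref{main} in which $H'$ is only a subdivided clique.

\begin{theorem}\label{line}
For every positive integer $n$ there exist $N$, $k$ and $t$ with the following property. If a $k$-rank-connected graph $G$ has the $1$-subdivision of $K_N$ as a pivot-minor, then either $G$ has the line graph of $K_n$ as a pivot-minor or $\beta(G)\le t$.
\end{theorem}

Our starting point is a paper of Campbell, Davies, and Hickingbotham~\cite{CDH}. They showed that excluding a bipartite pivot-minor bounds the average degree of graphs with no $K_{s,s}$ subgraph, and they pointed out that bipartite graphs are counterexamples when the excluded graph is not bipartite. Among highly connected $C_4$-free graphs, these are essentially the only counterexamples.

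\begin{corollary}\label{sparse}
For every graph $H$ there exists $c$ such that every $c$-connected graph with no $C_4$ subgraph and no $H$ pivot-minor can be made bipartite by deleting at most $c$ vertices.
\end{corollary}

This corollary uses the main theorem of \cite{CDH}, which in turn rests on either of two announced results (see the discussion there). Theorems~\ref{main}--\ref{line} do not depend on it.

Little structure is known for an arbitrary proper pivot-minor-closed class. Davies~\cite{daviesEH} proved that every such class has the strong Erd\H{o}s--Hajnal property. Classes of bipartite graphs correspond to classes of binary matroids, for which Geelen, Gerards, and Whittle~\cite{GGW15} announced a description of the highly connected members; see also~\cite{GvZ}. For vertex-minors there is a parallel conjecture of Geelen; see~\cite{mccarty}. The closest relatives of Theorem~\ref{main} that we know concern other orders. One is the announcement in \cite[Theorem~3.4]{GGW15} that a highly connected matroid with a large projective geometry minor over a subfield, but none over the whole field, is nearly confined to a subfield; see also Geelen and Kapadia~\cite{GK}. Another is the theorem of Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV} that a large clique minor either yields an odd clique minor or lies mostly in a block that is bipartite after deleting a few vertices.

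We do not obtain a full structure theorem for pivot-minors. Theorem~\ref{main} reduces the highly connected case to that of a bipartite excluded graph, and we leave that case open.

The proof has three parts, which follow the preliminaries in Section~\ref{sec:systems}. In Section~\ref{sec:ports} we fix a set of vertices, called ports, and show that if no pivot-minor has an adjacency matrix of large rank on the ports, then the graph is nearly bipartite apart from pieces of cut-rank at most one. The argument is algebraic. In Section~\ref{sec:roots} we attach the ports to a large clique or projective geometry. In Section~\ref{sec:connected} we use connectivity to get rid of the pieces. Section~\ref{sec:open} lists some open problems.

\section{Lagrangian systems}\label{sec:systems}

It is convenient to treat a whole pivot-equivalence class as one object, following Bouchet~\cite{bouchet} and Oum~\cite{oumwqo}.

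For a finite set $E$ of \emph{vertices}, let $\HH_E$ be the binary vector space with basis $\{v^+,v^-:v\in E\}$. We write $y^+,y^-\in\F^E$ for the two coordinate vectors of $y\in\HH_E$. The space carries the quadratic form $q(y)=\sum_v y_v^+y_v^-$, and $\spn{y,z}=\sum_v(y_v^+z_v^-+y_v^-z_v^+)$ is the associated bilinear form. A subspace is \emph{singular} if $q$ vanishes on it. A \emph{system} on $E$ is a singular subspace $L$ of dimension $|E|$. For $X\subseteq E$ we put $L_X=L\cap\HH_X$.

A \emph{transversal} of $X$ is a set $T$ containing exactly one of $v^+,v^-$ for each $v\in X$. We write $\overline T$ for the opposite transversal and $\spn T$ for the span of $T$. For a subspace $K$, let $K*T$ be the projection of $K\cap(\spn T+\HH_{E-X})$ to $\HH_{E-X}$. We say that $X$ has been \emph{eliminated}. The following facts are standard; see~\cite{bouchet,oumwqo}.

\begin{itemize}
\item Eliminating a vertex lowers the dimension of a singular subspace by at most one. If $L$ is a system then so is $L*T$, and it is called a \emph{minor} of $L$.
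\item A graph $G$ with adjacency matrix $A$ gives the system $L(G)=\{y:y^-=Ay^+\}$. Conversely, if $L\cap\spn T=0$, then $T$ extends to a transversal of $E$ with the same property. After interchanging some pairs $v^+,v^-$ so that this transversal is $\{v^-:v\in E\}$, we have $L=L(G)$ for a graph $G$, called a \emph{graph of $L$}. In the same way, every $|E|$-dimensional subspace on which $\spn{\cdot,\cdot}$ vanishes can be written as $\{y:y^-=Cy^+\}$ with $C$ symmetric.
\item The graphs of $L$ form a pivot-equivalence class, and the graphs of the minors of $L$ are their pivot-minors. Eliminating $v^-$ from $L(G)$ deletes $v$. If $A[S]$ is nonsingular, then eliminating $\{v^+:v\in S\}$ replaces $A$ by the Schur complement $A/S$.
\item The cut-rank function of every graph of $L$ is $\rho(X)=|X|-\dim L_X$. It is symmetric and submodular. Eliminating a vertex $v$ does not increase it, and lowers it by at most one whichever side $v$ is on.
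\end{itemize}

The \emph{distance} between two systems on $E$ is $d(L,L')=|E|-\dim(L\cap L')$. It does not increase when the same transversal is eliminated from both. Their cut-rank functions differ by at most $d(L,L')$.

A subspace is \emph{graded} by a transversal $B$ if it is the sum of its intersections with $\spn B$ and $\spn{\overline B}$. A system is \emph{bipartite} if it is graded by some transversal. The two intersections are then the cycle and cocycle spaces of a binary matroid. The graphs of the system are the fundamental graphs of this matroid, its minors correspond to matroid minors, and $\rho$ is the matroid connectivity function.

A \emph{zone} of $L$ is a pair $(Y,B)$, where $B$ is a transversal of $Y\subseteq E$. Its \emph{order} is
\[
|Y|-\dim(L\cap\spn B)-\dim(L\cap\spn{\overline B}).
\]
Let $\beta(L)$ be the least order of a zone with $Y=E$. Suppose that $L=L(G)$, that $Y=E$, and that $X=\{v:v^+\in B\}$. Then the two intersections are isomorphic to the kernels of $A[X]$ and $A[E-X]$. Hence $\beta(L(G))=\beta(G)$.

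\begin{lemma}\label{zones}
Let $(Y,B)$ be a zone of order $t$ in $L$.
\begin{enumerate}
\item[(i)] $\rho(Y)\le t$.
\item[(ii)] In any system $L'$ on $E$, the zone has order at most $t+2d(L,L')$.
\item[(iii)] In any minor of $L$, what remains of the zone has order at most $t$.
\item[(iv)] If $L$ is obtained from $L^+$ by eliminating one vertex, then the zone has order at most $t+2$ in $L^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the sum of the two intersections. Then (i) holds because $K\subseteq L_Y$, and (ii) is immediate. Eliminating a vertex keeps $K$ graded. It lowers $\dim K$ by at most one if the vertex is in $Y$, and not at all otherwise. This gives (iii). For (iv), a subspace of codimension at most one in each intersection lies in $L^+$.
\end{proof}

We next describe the graphs that are built from a bipartite graph by attaching arbitrary pieces along cuts of rank at most one.

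Suppose that $E$ is partitioned into \emph{parts}, and that for each part $Z$ we are given a subspace $K_Z\subseteq L_Z$ of dimension $|Z|$ or $|Z|-1$. The part is \emph{dead} in the first case and \emph{live} in the second. For a live part, the quotient $K_Z^\perp/K_Z$, formed in $\HH_Z$, is a copy of $\HH_{\{m\}}$ for a new vertex $m$, the \emph{marker} of $Z$. The quotient of $L$ by $\bigoplus K_Z$ is a system on the markers, called the \emph{core}. We say that $L$, with these data, is \emph{flat} if its core is bipartite. The cut-rank of a union of parts equals the cut-rank of their markers in the core. A flat system whose parts are singletons is bipartite.

Minors of flat systems are flat, with the induced partition. To see this, eliminate a basis vector $s\in\HH_Z$. If $s\in K_Z^\perp-K_Z$, then $s$ represents a singular vector of the marker; this vector is eliminated from the core and the part dies. In every other case the core is unchanged.

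A live part $Z$ with marker $m$ also defines the system $\{(y,y+K_Z):y\in K_Z^\perp\}$ on $Z\cup\{m\}$. The vertex $m$ is not isolated in its graphs. By keeping one neighbour of $m$, we can therefore reduce $Z$ to a single vertex without changing the core. We call $Z$ \emph{odd} if the component containing $m$ is not bipartite.

\begin{lemma}\label{odd}
An odd part can be reduced, without changing the core, to two vertices $y,z$ with $K_{\{y,z\}}=\spn{y^++y^-+z^++z^-}$.
\end{lemma}

\begin{proof}
The system of a triangle $myz$ contains the stated vector. So it suffices to show that a connected non-bipartite graph has a triangle pivot-minor containing a given vertex $m$.

Among the edges whose ends are equally far from $m$, choose one nearest to $m$. Join its ends to $m$ by shortest paths that share as many vertices as possible. These paths induce an odd cycle together with a path, possibly trivial, from $m$ to the cycle. We can shorten either by two, by pivoting on an edge between two vertices of degree two other than $m$ and deleting them. So we may assume that the cycle is a triangle $abc$ and that the path runs from $m$ to $a$ and has length at most two. If its length is one, pivot on $ab$. If its length is two, pivot on its last edge. In each case $m$ now lies in a triangle.
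\end{proof}

\section{Ports}\label{sec:ports}

Let $P$ be a set of vertices on one side of a bipartite graph. Pivoting on edges disjoint from $P$ never creates an edge within $P$. In this section we prove a robust converse.

\begin{theorem}\label{ports}
Let $G$ be a graph with adjacency matrix $A$, and let $(X,P)$ be a partition of its vertex set. Suppose that $\rk (A/S)[P]\le\nu$ for every $S\subseteq X$ such that $A[S]$ is nonsingular. Then $L(G)$ is at distance at most $20\nu$ from a flat system in which every vertex of $P$ is a live singleton part, and whose core is graded by a transversal containing $\{p^-:p\in P\}$.
\end{theorem}

This is an analogue of the packing and covering theorem for odd paths in~\cite{GGRSV}. The Pfaffian in Step~1 below is the one used for delta-matroid parity by Geelen, Iwata, and Murota~\cite{GI,GIM}. The idea of reading structure from the kernel of a generic alternating matrix is familiar from matching theory.

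We use Rado's theorem~\cite{rado} in the following form; see also Lov\'asz~\cite{lovasz}.

\begin{lemma}[Rado]\label{rado}
Let $a_i,b_i$ $(1\le i\le n)$ be linear functionals on a binary vector space $U$, and let $\theta_1,\dots,\theta_n$ be algebraically independent elements of an extension field $\K$. For $I\subseteq\{1,\dots,n\}$, let $U_I$ be the subspace of $U$ on which $a_i$ and $b_i$ vanish for all $i\notin I$. Then the equations $a_i(u)=\theta_ib_i(u)$ define a subspace of $U\otimes\K$ of dimension $\max_I(\dim U_I-|I|)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ports}]
Let $L=L(G)$ and $E=X\cup P$. Take an indeterminate $x_v$ for each $v\in X$, and let $\Delta$ be the diagonal matrix of these. We work over a field of rational functions $\K$ that contains them and some spare indeterminates, and we identify binary subspaces with their spans over $\K$.

A vector $f\in L$ is \emph{harmonic} if $f_v^-=x_vf_v^+$ for all $v\in X$. A pair $(\xi,\eta)\in L^2$ is \emph{harmonic} if
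\[
\xi_v^-=x_v\eta_v^+\quad\text{and}\quad\eta_v^-=x_v\xi_v^+\qquad\text{for all }v\in X.
\]
A harmonic pair is a \emph{solution} if also $\xi_p^+=\eta_p^-=0$ for all $p\in P$. For $W\subseteq X$, let $\cF(W)$ be the space of harmonic vectors that vanish on $W$, and let $\cS(W)$ be the space of solutions that vanish on $W$.

Since $A[X]+\Delta$ is invertible, a harmonic vector is determined by its coordinates $f_p^+$ $(p\in P)$, and these are arbitrary. If $(\xi,\eta)$ is a harmonic pair then $\xi+\eta$ is harmonic, and if $\xi+\eta=0$ then $\xi$ is harmonic. It follows that a solution is determined by $\xi+\eta$, and indeed by its coordinates $\eta_p^+$ $(p\in P)$.

\medskip
\noindent\textbf{Step 1.} \emph{We have $\dim\cS(\emptyset)\ge|P|-\nu$.}

The solutions correspond to the kernel of the alternating matrix
\[
\begin{pmatrix}A[X]&\Delta&0\\ \Delta&A[X]&A[X,P]\\ 0&A[P,X]&A[P]\end{pmatrix}.
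\]
The submatrix formed by the first two block rows and columns is nonsingular. So if the claim fails, this submatrix extends to a nonsingular principal submatrix by adding a set $I\subseteq P$ with $|I|>\nu$. The Pfaffian of the latter is
\[
\sum_{S\subseteq X}\Pf A[S]\,\Pf A[S\cup I]\prod_{v\in X-S}x_v .
\]
Hence $A[S]$ and $A[S\cup I]$ are both nonsingular for some $S$. Then $(A/S)[I]$ is nonsingular, a contradiction.

\medskip
\noindent\textbf{Step 2.} \emph{An orthogonality relation.}

Let $Z\subseteq X$, and obtain $\tilde x$ from $x$ by replacing the indeterminates on $Z$ with new ones. Let $(\xi,\eta)$ be a solution for $x$, and let $(\tilde\xi,\tilde\eta)$ be a solution for $\tilde x$. All four vectors lie in $L$, so $\spn{\xi,\tilde\xi}+\spn{\eta,\tilde\eta}=0$. A vertex of $P$ contributes nothing to this sum. A vertex $v\in X$ contributes $(x_v+\tilde x_v)(\xi_v^+\tilde\eta_v^++\eta_v^+\tilde\xi_v^+)$, which is zero when $v\notin Z$. Writing a subscript $Z$ for the sum over $Z$, we obtain
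\begin{equation}\label{orth}
\spn{\xi,\tilde\xi}_Z+\spn{\eta,\tilde\eta}_Z=0 .
\end{equation}

Take $Z=\{v\}$. Then the pairs $(\xi_v^+,\eta_v^+)$ and $(\tilde\xi_v^+,\tilde\eta_v^+)$ are always linearly dependent. By the symmetry between $x$ and $\tilde x$, the pairs $(\xi_v^+,\eta_v^+)$ span a space of dimension at most one. So vanishing at $v$ imposes at most one linear condition on solutions.

\medskip
\noindent\textbf{Step 3.} \emph{Choosing a stable set $W$.}

Let $\kappa(W)=|P|-\dim\cF(W)$. This is the rank function of a matroid on $X$. By Lemma~\ref{rado},
\[
\kappa(W)=\min\{\rho(W'):W\subseteq W'\subseteq X\}.
\]
In particular, $\rho(W)=\kappa(W)$ when $W$ is closed in this matroid.

A harmonic pair that vanishes on a set $W$ also vanishes on its closure $W'$. Indeed, the map $(\xi,\eta)\mapsto\xi+\eta$ shows that the harmonic pairs vanishing on $W$ form a space of dimension at most $2\dim\cF(W)$. By counting equations, those vanishing on $W'$ form a space of dimension at least
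\[
2\dim L_{E-W'}-2|X-W'|=2(|P|-\rho(W'))=2\dim\cF(W).
\]

Put $\pi(W)=\dim\cF(W)-\dim\cS(W)$, which is non-negative. By the previous paragraph and Step~2, $\pi$ does not increase when $W$ grows. By Step~1, $\pi(\emptyset)\le\nu$. Start with the empty set, add at most two vertices whenever this decreases $\pi$, and finally take the closure. We obtain a closed set $W$ with $\kappa(W)\le2\nu$ such that adding at most two vertices to $W$ never changes $\pi$. We fix this $W$.

By a \emph{class} we mean a parallel class of the matroid obtained by contracting $W$. The classes partition $X-W$. For a class $Z$, the set $W\cup Z$ is closed, so $\rho(W\cup Z)=\rho(W)+1$.

Since $\dim\cS(W\cup Z)=\dim\cS(W)-1$, the restrictions to $Z$ of the solutions in $\cS(W)$ form a line. This line does not depend on $x_y$ for any $y\in X-Z$. For by the choice of $W$, some solution vanishes on $W\cup\{y\}$ but not on $Z$, and it remains a solution when $x_y$ is changed.

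The projection of $L_{E-W}$ to $\HH_Z$ has dimension $|Z|+1$. Let $K_Z$ be its orthogonal complement in $\HH_Z$, so that $\dim K_Z=|Z|-1$. Let $K$ be the sum of the spaces $K_Z$.

Each $k\in K$ lies in $(L_{E-W})^\perp=L+\HH_W$, so there is $k'\in\HH_W$ with $k+k'\in L$. The map $k\mapsto k'+L_W$ is linear and preserves $\spn{\cdot,\cdot}$. It takes values in the space $L_W^\perp/L_W$, formed in $\HH_W$, which has dimension $2\rho(W)\le4\nu$. We draw two conclusions. First, $L$ has codimension at most $4\nu$ in $L+K$. Second, since different spaces $K_Z$ are orthogonal, the bilinear form vanishes on all but at most $2\nu$ of them.

Call a class $Z$ \emph{good} if the bilinear form vanishes on $K_Z$ and some solution in $\cS(W)$ has $\xi+\eta\ne0$ on $Z$. Let $W_1$ be the union of $W$ and the classes that are not good. The map $(\xi,\eta)\mapsto\xi+\eta$ is injective, so adding to $W$ all the classes that fail the second condition raises $\kappa$ by at most $\pi(W)\le\nu$. Therefore $\kappa(W_1)\le5\nu$, and
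\begin{equation}\label{many}
\dim\cS(W_1)\ge|P|-6\nu .
\end{equation}

\medskip
\noindent\textbf{Step 4.} \emph{Let $Z$ be a good class. Then $K_Z$ is singular, so $Z$ has a marker. The two singular vectors of the marker can be named $m_Z^0,m_Z^1$ so that the following holds for some non-constant $\theta_Z\in\F(x_v:v\in Z)$. For every $(\xi,\eta)\in\cS(W)$, there is a scalar $c$ such that the restrictions of $\xi$ and $\eta$ to $Z$ equal $c\,\theta_Zm_Z^0$ and $c\,m_Z^1$ modulo $K_Z$.}

Interchanging $v^+$ and $v^-$ while replacing $x_v$ by $1/x_v$ does not affect harmonicity. After such changes on $Z$, there are a symmetric binary matrix $C$ and a non-zero binary vector $a$ such that, in coordinates $(y^+,y^-)$,
\[
K_Z=\{(u,Cu):a^{\mathsf T}u=0\},\qquad K_Z^\perp=\{(u,Cu+\sigma a):u\text{ and }\sigma\text{ arbitrary}\}.
\]
Let $\ell$ be the diagonal of $C$, and put
\[
Q=(C+\Delta[Z])^{-1},\qquad f=Qa,\qquad\Theta=a^{\mathsf T}f,\qquad\Phi=\ell^{\mathsf T}f .
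\]
Every vector in $\cF(W)$ restricts on $Z$ to a multiple of $(f,\Delta[Z]f)$. As $W$ is closed, no entry of $f$ is zero. Since $\partial\Theta/\partial x_v=f_v^2$, the function $\Theta$ is not constant.

Take a solution in $\cS(W)$ with $\xi+\eta\neq0$ on $Z$. Write its restrictions to $Z$ as $(u,Cu+\sigma a)$ and $(w,Cw+\tau a)$. Then $u+w=(\sigma+\tau)f$, so we may scale to make $\sigma+\tau=1$. By Step~3, $\sigma$ depends only on the indeterminates on $Z$.

Harmonicity gives $w=Q(\Delta[Z]f+\tau a)$. Also $f^{\mathsf T}\Delta[Z]f=\Theta+f^{\mathsf T}Cf=\Theta+\Phi^2$. Hence
\begin{equation}\label{marker}
a^{\mathsf T}w=\sigma\Theta+\Phi^2,\qquad a^{\mathsf T}u=\tau\Theta+\Phi^2 .
\end{equation}
We use tildes for the same quantities evaluated at $\tilde x$. We have $\spn{\xi,\tilde\xi}_Z=\tilde\sigma\,a^{\mathsf T}u+\sigma\,a^{\mathsf T}\tilde u$, and similarly for $\eta$. So \eqref{orth} and \eqref{marker} give
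\begin{equation}\label{slope}
\sigma+\tilde\sigma=\frac{(\Phi+\tilde\Phi)^2}{\Theta+\tilde\Theta}.
\end{equation}

Take three independent copies of the indeterminates on $Z$, and add the three resulting instances of \eqref{slope}. The left sides cancel. Now set the reciprocals of the third copy to zero, which makes its values of $\Theta$ and $\Phi$ vanish. We get
\[
\frac{(\Phi+\tilde\Phi)^2}{\Theta+\tilde\Theta}=\frac{\Phi^2}{\Theta}+\frac{\tilde\Phi^2}{\tilde\Theta}.
\]
This simplifies to $\Phi\tilde\Theta=\tilde\Phi\Theta$. Thus $\Phi=\epsilon\Theta$ for some $\epsilon\in\F$; that is, $(\ell+\epsilon a)^{\mathsf T}Qa=0$. Differentiating with respect to $x_v$ gives $(Q(\ell+\epsilon a))_vf_v=0$ for every $v\in Z$. Hence $\ell=\epsilon a$.

Replacing $C$ by $C+\epsilon aa^{\mathsf T}$ changes neither $K_Z$ nor $K_Z^\perp$. So we may assume from the start that $\ell=0$. Then $K_Z$ is singular, $\Phi=0$, and \eqref{slope} shows that $\sigma\in\F$.

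Suppose that $\sigma=0$. Then $\xi$ restricts to a vector of the singular space $\{(u,Cu)\}$. By \eqref{marker}, $\eta$ restricts to a vector of the singular space $K_Z+\spn{(0,a)}$. Their coordinates modulo $K_Z$ are $a^{\mathsf T}u=\Theta$ and $\tau=1$. So the claim holds with $\theta_Z=\Theta$. If $\sigma=1$, then the roles of $\xi$ and $\eta$ are reversed and $\theta_Z=1/\Theta$.

\medskip
\noindent\textbf{Step 5.} \emph{Constructing the flat system.}

Let $B$ consist of the vectors $m_Z^0$ for the good classes $Z$ and the vectors $p^-$ for $p\in P$. Take the vectors of $L$ that vanish on $W_1$, and reduce them modulo the spaces $K_Z$. Let $U$ be the sum of the intersections of the resulting singular space with $\spn B$ and $\spn{\overline B}$.

By Step~4, $\cS(W_1)$ maps injectively into $U\otimes\K$. Its image satisfies one equation with coefficient $\theta_Z$ for each good class $Z$. These coefficients are algebraically independent, because they involve disjoint sets of indeterminates. By Lemma~\ref{rado} and \eqref{many}, there is a set $I$ of good classes such that
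\[
\dim U_I\ge|I|+|P|-6\nu ,
\]
where $U_I$ is the part of $U$ supported on $P$ and the markers of $I$.

Let $Y$ be the union of $P$ and the classes in $I$. Let $U'$ be the preimage of $U_I$ in $\HH_Y$. Then $\dim U'\ge|Y|-6\nu$ and $U'\subseteq L+K$, so $\dim(U'\cap L)\ge|Y|-10\nu$. In particular, $\rho(E-Y)=\rho(Y)\le10\nu$.

Extend $U_I$ to a system graded by the corresponding part of $B$, and take its preimage in $\HH_Y$. Take the direct sum of this with any system on $E-Y$ that contains $L_{E-Y}$, and regard $E-Y$ as a dead part. The result is flat and has the required form. Its intersection with $L$ has dimension at least $|E|-20\nu$.
\end{proof}

\section{Cliques and projective geometries}\label{sec:roots}

We prove Theorems~\ref{main} and~\ref{line} together. From now on we are in one of two situations.

\begin{itemize}
\item[(P)] $H$ is any graph with $h$ vertices, and $R_N=\PG(N-1,2)$.
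\item[(C)] $H$ is the line graph of $K_n$ with $n$ odd, and $R_N=M(K_{N+1})$.
\end{itemize}

We also write $R_N$ for the bipartite system of this matroid. In situation (C), one of its graphs is the $1$-subdivision of $K_N$.

Let $M$ be a binary matroid whose elements are vectors spanning a space $U$. Let $\omega$ be an alternating form on $U^*$, viewed as a map $U^*\to U$. Define the system
\[
L(M,\omega)=\Bigl\{\sum_e\bigl(a_ee^-+f(e)e^+\bigr):f\in U^*,\ \sum_ea_ee=\omega f\Bigr\}.
\]
Eliminating $e^-$ contracts $e$ and restricts $\omega$ to the functionals that vanish on $e$. If $e$ is not a coloop, then eliminating $e^+$ deletes $e$ and keeps $\omega$.

\begin{lemma}\label{forms}
There is a positive integer $\nu$ such that $L(R_k,\omega)$ has $L(H)$ as a minor, for every $k$ and every $\omega$ of rank greater than $\nu$. In situation \textup{(P)} we can take $\nu=2h$.
\end{lemma}

\begin{proof}
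In situation (P), choose $u_1,v_1,\dots,u_h,v_h\in U^*$ with $\omega(u_i,v_i)=1$ and all other pairs orthogonal. Put $f_i=u_i+\sum v_j$, where the sum is over the neighbours $j>i$ of $i$ in $H$. The $f_i$ are independent, and their Gram matrix is the adjacency matrix of $H$. Contract their common kernel, and delete all elements except the basis dual to $f_1,\dots,f_h$. What remains is $L(H)$.

In situation (C), identify $U^*$ with the functions on the vertices $1,\dots,k$ of $K_{k+1}$, vertex $0$ having value zero. Then $\omega$ is the adjacency matrix of a graph $G_\omega$ on $\{1,\dots,k\}$. We claim that there are $n-1$ non-empty disjoint subsets whose indicator functions pairwise have product $1$ under $\omega$.

This is clear if $G_\omega$ has a clique of size $n-1$, so suppose not. Ding, Oporowski, Oxley, and Vertigan~\cite{DOOV} proved that a binary matrix with sufficiently many distinct rows has a large submatrix that is, up to reordering, an identity matrix, its complement, or a triangular matrix of ones. Combining this with Ramsey's theorem, we find two long sequences $a_1,a_2,\dots$ and $b_1,b_2,\dots$, each independent in $G_\omega$, such that $a_ib_j$ is an edge exactly when $i=j$, exactly when $i\ne j$, or exactly when $i\le j$. The two sequences are disjoint, since every $a_i$ has a neighbour among the $b_j$.

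In each case, the sets $\{a_{2i},a_{2i+1}\}$ and $\{b_{2i}\}$ have product $1$, and all other pairs of these sets are orthogonal. Assign one index $i$ to each pair of the $n-1$ sets that we want, and put $\{a_{2i},a_{2i+1}\}$ into one member of the pair and $\{b_{2i}\}$ into the other. This proves the claim.

Contract each of the $n-1$ sets to a vertex, contract all other vertices into vertex $0$, and simplify. We obtain $L(M(K_n),J+I)$, where $J$ is the all-ones matrix. As $n-1$ is even, $(J+I)^2=I$. Write $\partial a(v)$ for the sum of $a$ over the edges at $v$. The defining equation now says that $f(v)=\partial a(v)+\partial a(0)$ for every vertex $v$. So $f$ takes the value $\partial a(u)+\partial a(v)$ on the edge $uv$. This is the system of the line graph of $K_n$.
\end{proof}

We fix this $\nu$ and put $t_1=20\nu$.

Suppose that a system $L$ has a specified minor $R_N$, which we call its \emph{root}. A set of vertices is \emph{small} if it contains fewer than half of the root vertices, and \emph{large} otherwise. A zone $(Y,B)$ is large if $Y$ is. In every partition of the elements of $R_N$, one side is spanning. Therefore:
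\begin{equation}\label{tangle}
\text{if $\rho(X)\le\theta$, then $X$ or its complement has fewer than $2^\theta$ root vertices.}
\end{equation}
We always choose $N$ last, and \emph{bounded} means bounded independently of $N$. By \eqref{tangle}, the union of a bounded number of small sets of bounded cut-rank is small.

Call a set $X$ \emph{free} if $\rho(W)\ge|X|$ for every small set $W\supseteq X$. The next argument is modelled on the way that Robertson and Seymour~\cite{RS13} link a set to a clique minor; compare Geelen and Nelson~\cite{GN}.

\begin{lemma}\label{link}
Let $L_1$ be a minor of $L$ that has the root as a minor. Let $X$ be a set of vertices of $L_1$ that has bounded size and is free in $L$. Then $L$ has a minor $L_2$, with $L_1$ as a minor, such that $X$ is free in $L_2$ and some small set $W\supseteq X$ of cut-rank $|X|$ in $L_2$ contains every vertex of $L_2$ that is not in $L_1$.
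\end{lemma}

\begin{proof}
Write $L_1=L*T$. Choose $T_0\subseteq T$ maximal such that $X$ is free in $L_2=L*T_0$. Call a set of vertices of $L_2$ \emph{tight} if it is small, contains $X$, and has cut-rank $|X|$. The set $X$ is tight. By submodularity and freeness, the union of two tight sets is tight.

Let $v$ be a vertex of $L_2$ that is not in $L_1$. After eliminating $v$ as $T$ prescribes, some small set $W_v\supseteq X$ has cut-rank less than $|X|$. So $W_v\cup\{v\}$ is tight in $L_2$. Take $W$ to be the union of all tight sets.
\end{proof}

Let $J_r$ be the affine geometry $\AG(r,2)$ in situation (P), and $M(K_{r,r})$ in situation (C). In both cases $J_r$ has $R_{r-1}$ as a minor.

\begin{lemma}\label{ramsey}
For all $c$ and $r$, the following holds when $N$ is sufficiently large. Let $M$ be a binary matroid on all but at most $c$ elements of $R_N$. If the cycle space of $M$ is a subspace of codimension at most $c$ in the cycle space of the corresponding restriction of $R_N$, then $M$ has a restriction isomorphic to $J_r$.
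\end{lemma}

\begin{proof}
We can represent $M$ by giving each of its elements $c$ further coordinates. Colour each element by these coordinates. Give an extra colour to the missing elements and, in situation (P), to the zero vector. The Hales--Jewett theorem~\cite{HJ} gives a large monochromatic affine subspace in situation (P). Ramsey's theorem gives a large monochromatic complete bipartite graph in situation (C). Its colour is not the extra one, and the constant further coordinates do not change its matroid.
\end{proof}

We also need Tutte's linking theorem in the form given in~\cite{GGW07}. Let $J$ and $X$ be disjoint sets in a represented matroid, and suppose that every set containing $J$ and disjoint from $X$ has connectivity at least $k$. Then we can contract a set that is disjoint from and skew to each of $J$ and $X$, after which the spans of $J$ and $X$ meet in dimension at least $k$. Here two sets are \emph{skew} if their spans meet only in zero.

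We can now prove the main result of this section. Note that the distance $t_1$ does not depend on $s$.

\begin{theorem}\label{improve}
For every $s$, the following holds when $N$ is sufficiently large. If $L$ has root $R_N$, has a large zone of order at most $s$, and has no minor $L(H)$, then $L$ is at distance at most $t_1$ from a flat system whose parts are all small.
\end{theorem}

\begin{proof}
Choose a large zone $(Y,B)$ of minimum order $k\le s$. Put $K^0=L\cap\spn B$ and $K^1=L\cap\spn{\overline B}$, and view both as subspaces of $\F^Y$. Let $M$ be the matroid on $Y$ with cycle space $K^0$, represented in $V=\F^Y/K^0$. Then $K^1$ is the space of functionals on $V$ that vanish on some subspace $U$ of dimension $k$. Eliminating a vector of $B$ contracts an element of $M$, and eliminating a vector of $\overline B$ deletes one.

\smallskip
\emph{After interchanging $B$ and $\overline B$ if necessary, $M$ has a minor $R_{N'}$ on root vertices, where $N'$ tends to infinity with $N$.}

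Eliminate the vertices outside the root as the root prescribes. The spaces $K^0$ and $K^1$ become subspaces $K^0_R$ and $K^1_R$ of the root, and $K^0_R$ is the cycle space of a minor of $M$. Let $B_R$ be the transversal whose span contains the cycle space of the root matroid. Split the root vertices in $Y$ into the set $Y_+$ on which $B$ agrees with $B_R$ and the set $Y_-$ on which it does not. By the proof of Lemma~\ref{zones}(iii),
\[
\dim K^0_R+\dim K^1_R\ge|Y_+|+|Y_-|-k .
\]

The root is graded by $B_R$. So the restrictions to $Y_+$ and to $Y_-$ of any vector in $K^0_R$ or $K^1_R$ belong to the root. It follows that $\rho(Y_+)+\rho(Y_-)\le k$ in the root. By \eqref{tangle}, one of the two sets contains all but boundedly many root vertices, and we may assume that it is $Y_+$.

The vectors of $K^0_R$ supported on $Y_+$ are cycles of $R_N$, and the vectors of $K^1_R$ supported on $Y_+$ are cocycles of $R_N$. Their dimensions sum to at least $|E(R_N)|$ minus a bounded number. Hence the former have bounded codimension in the cycle space of $R_N$, and Lemma~\ref{ramsey} gives the required minor.

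\smallskip
\emph{We can contract a set skew to $U$, and delete elements, so that what remains of $M$ is a copy of $R_k$ spanning $U$.}

Extend $M$ by a basis $X$ of $U$. We regard the result as a bipartite system with root $R_{N'}$, and we show that $X$ is free in it. Let $Y'\subseteq Y$. The cycles of $M$ within $Y'$, and the members of $K^1$ supported on $Y'$, show that $Y'$ carries a zone of $L$ whose order is at most the connectivity of $X\cup(Y-Y')$. Suppose that this connectivity is less than $k$ and that $Y'$ contains half of the new root. Then $Y'$ is large in $L$ by \eqref{tangle}, contrary to the choice of $k$.

Apply Lemma~\ref{link}, taking $L_1$ to be the minor that consists of the new root together with $X$. We obtain a minor $M_2$ and a set $W$. Since $X$ is free in $M_2$, it is still independent. The elements outside $W$ are all but boundedly many of the elements of $R_{N'}$. The elements that remain to be contracted to obtain $R_{N'}$ lie in $W$, which has connectivity $k$. So Lemma~\ref{ramsey} applies to $M_2\setminus W$, and gives a restriction $J\cong J_r$ with $r$ as large as we wish.

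By \eqref{tangle} and the freeness of $X$, every set that contains $J$ and avoids $X$ has connectivity at least $k$. By Tutte's linking theorem, we may therefore assume that $U\subseteq\spn J$.

In situation (P), contract an element of $J$ outside $U$. This turns $J$ into a projective geometry, and we keep contracting elements outside $U$ until its span is $U$.

In situation (C), the span of $J$ is the space of even-weight vectors on the vertices of $K_{r,r}$. Choose $k$ vertices onto whose coordinates $U$ projects isomorphically. On each side of $K_{r,r}$, choose $2k$ further vertices whose coordinates agree on $U$. Merge each of the first $k$ vertices with two of these from each side, and merge all remaining vertices into one. This is a contraction of $K_{r,r}$ onto $K_{k+1}$. It does not change the $k$ chosen coordinates of any vector in $U$. So it is skew to $U$, and the resulting clique spans $U$.

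\smallskip
We now apply Theorem~\ref{ports}. Let $K=K^0\oplus K^1$. In $\HH_Y$ we have $K^\perp/K=U\oplus U^*$. Identify this space with $\HH_P$ for a set $P$ of $k$ new vertices, where the vectors $p^-$ form a basis of $U$. Then $L/K$ is a system on $(E-Y)\cup P$. It meets $U$ trivially, by the definition of $K^0$. So it is $L(G)$ for a graph $G$, without interchanging any pair $p^+,p^-$.

Let $A$ be the adjacency matrix of $G$. Let $S\subseteq E-Y$ with $A[S]$ nonsingular, and put $\omega=(A/S)[P]$. In $L$, eliminate $E-Y$ by pivoting on $S$ and deleting the rest, and reduce $Y$ to the copy of $R_k$ found above. The resulting minor is $L(R_k,\omega)$. By Lemma~\ref{forms}, $\rk\omega\le\nu$.

Theorem~\ref{ports} now gives a flat system at distance at most $t_1$ from $L/K$. Its preimage $L'$ in $\HH_E$ is at the same distance from $L$. The identification of $K^\perp/K$ with $\HH_P$ respects the gradings. So $L'$ is flat, with the vertices of $Y$ as singleton parts. Every other part lies in $E-Y$, which is small.
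\end{proof}

\section{Highly connected graphs}\label{sec:connected}

Theorem~\ref{improve} needs a zone to start from, and its conclusion allows odd parts. We deal with the first issue by passing to a minimal counterexample. We deal with the second by using connectivity to pull the odd parts apart.

\begin{theorem}\label{both}
For all sufficiently large $N$, every $(36t_1+3)$-rank-connected graph $G$ such that $L(G)$ has $R_N$ but not $L(H)$ as a minor satisfies $\beta(G)\le28t_1+2$.
\end{theorem}

\begin{proof}
Let $L=L(G)$, with root $R_N$. Put $j=12t_1+1$ and $t=j+2t_1$, so that $G$ is $3j$-rank-connected and $t<3j$.

Suppose that $L$ has a large zone $(Y,B)$ of order at most $t$. Then $\rho(Y)\le t$, so connectivity gives $|E-Y|\le t$. Extending $B$ arbitrarily to $E$ shows that $\beta(G)\le2t=28t_1+2$. We may therefore assume that $L$ has no such zone.

Eliminate the vertices outside the root one at a time, as the root prescribes. The root itself has a large zone of order zero. Let $L_1$ be the last system in this sequence with no large zone of order at most $t$. By Lemma~\ref{zones}(iv), it has a large zone of order at most $t+2$. By Theorem~\ref{improve}, it is at distance at most $t_1$ from a flat system $L_1'$ whose parts are small.

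\smallskip
\emph{The system $L_1$ has a minor $L_0$ on $3j$ vertices with $\beta(L_0)>4t_1$.}

Suppose first that every set of markers of odd parts has cut-rank less than $j$ in the core of $L_1'$. For each live part that is not odd, take those of its vertices that lie in the component of its marker. Let $Y$ be the set of all these vertices.

Each of these components is bipartite, and we can choose its grading to match that of the core. The vectors of the core that vanish on the odd markers then lift to a graded subspace of $L_1'$, supported on $Y$, of dimension greater than $|Y|-j$. So $Y$ carries a zone of order at most $t$ in $L_1$.

The complement of $Y$ is a union of odd parts and of small sets that have cut-rank zero in $L_1'$. Any union of some of these sets has cut-rank less than $j+t_1$ in $L_1$. Adding them one at a time and using \eqref{tangle}, we see that the complement of $Y$ is small. So the zone is large, contrary to the choice of $L_1$.

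Thus some set of odd markers has cut-rank at least $j$. By choosing a nonsingular submatrix, we find a set $O$ of $j$ odd markers and a set $O'$ of $j$ other markers such that $O$ has cut-rank $j$ in some minor of the core on $O\cup O'$. Reduce each part of $O$ to a pair as in Lemma~\ref{odd}. Reduce each part of $O'$ to one vertex, and eliminate all other parts so as to realise this minor of the core. We obtain a minor $L_0'$ of $L_1'$ on $3j$ vertices, in which the union $D$ of the $j$ pairs has cut-rank $j$.

Let $b=\beta(L_0')$, so that $L_0'$ has a graded subspace of codimension $b$. This subspace meets the span of the $j$ vectors $y^++y^-+z^++z^-$ in dimension at least $j-b$. The two graded components of each vector in the intersection belong to $L_0'$, and each of them determines the vector. Hence $\dim(L_0')_D\ge2(j-b)$, which gives $j=\rho(D)\le2b$.

Let $L_0$ be the minor of $L_1$ obtained by the same eliminations. By Lemma~\ref{zones}(ii), $\beta(L_0)\ge j/2-2t_1>4t_1$. This proves the claim.

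\smallskip
Let $X$ be the vertex set of $L_0$. Since $G$ is $3j$-rank-connected, $X$ is free in $L$. Let $L_2$ and $W$ be given by Lemma~\ref{link}.

Let $W'$ be the complement of $W$ in $L_2$. Every minor of $L_2$ on $W'$ contains $(L_2)_{W'}$. So $L_2$ is at bounded distance from the direct sum of a system on $W$ and a minor of $L_1$ on $W'$. By Lemma~\ref{zones}, $L_2$ therefore has a large zone of bounded order. By Theorem~\ref{improve}, it is at distance at most $t_1$ from a flat system $L_2'$ whose parts are small.

Suppose that $X$ meets exactly $i$ parts of $L_2'$. Their union is small and has cut-rank at most $i+t_1$ in $L_2$. As $X$ is free in $L_2$, we have $i\ge|X|-t_1$.

Now apply to $L_2'$ the eliminations that turn $L_2$ into $L_0$. The result is a flat system $L_0''$ on $X$ that has $i$ parts and is at distance at most $t_1$ from $L_0$. Deleting at most $t_1$ vertices from a graph of $L_0''$ leaves only singleton parts, and hence a bipartite graph. Adding a vertex to a graph raises $\beta$ by at most two. So $\beta(L_0'')\le2t_1$, and $\beta(L_0)\le4t_1$. This is a contradiction.
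\end{proof}

In situation (P) we have $t_1=40h$, and Theorem~\ref{main} follows by taking $H'$ to be a fundamental graph of $\PG(N-1,2)$. Theorem~\ref{line} follows from situation (C), since we may assume that $n$ is odd.

For Theorem~\ref{clique} we need to find a root. We use the following result, stated here in its dual form and for binary matroids.

\begin{theorem}[Davies, Hatzel, Knauer, McCarty, and Ueckerdt~\cite{girth}]\label{girth}
For every $r$ there exists $g$ such that every non-empty simple binary matroid whose cocircuits all have at least $g$ elements has $M(K_r)$ or $M(K_r)^*$ as a minor.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{clique}]
The line graph of $K_{n+1}$ contains $K_n$. So by Theorem~\ref{line}, it suffices to find the $1$-subdivision of $K_N$ as a pivot-minor, for a given $N$, when $k$ is large. We may assume that $G$ has at least $2k$ vertices, since otherwise $\beta(G)\le2k$.

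Replace $G$ by a pivot-equivalent graph that has an independent set $I$ of the largest possible size. Let $M$ be the binary matroid on $V(G)$ with basis $I$ whose fundamental graph consists of the edges meeting $I$. Pivoting on such an edge performs a basis exchange in $M$ and keeps the basis independent in the graph. Hence every fundamental graph of a minor of $M$ occurs in a pivot-minor of $G$, possibly with extra edges between non-basis elements.

By the choice of $I$, the matroid $M$ has no loops. Suppose that three pairwise non-adjacent vertices $a,b,c\notin I$ have the same neighbours in $I$, and let $i$ be one of these neighbours. After pivoting on $ai$, the set $(I-\{i\})\cup\{b,c\}$ is independent, which is impossible. As $G$ has no $K_n$, Ramsey's theorem bounds the size of the parallel classes of $M$ in terms of $n$.

A cocircuit $X$ of $M$ is the support of a non-zero vector of $L(G)$. So $\rho(X)<|X|$, and connectivity gives $|X|>k$. Thus Theorem~\ref{girth} applies to the simplification of $M$, with $r$ as large as we wish.

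Suppose that $M$ has an $M(K_r)^*$-minor. Taking the complement of a star as the basis, we obtain the $1$-subdivision of $K_{r-1}$, with extra edges only between branch vertices. By Ramsey's theorem, $N$ of the branch vertices are pairwise non-adjacent, and we are done.

Suppose instead that $M$ has an $M(K_r)$-minor. Taking a star as the basis, we obtain the $1$-subdivision of $K_{r-1}$, with extra edges only between subdividing vertices. Order the branch vertices. By Ramsey's theorem, we can keep $2m$ of them, with $m\ge\max\{n,N\}$, so that the adjacency of two subdividing vertices $ij$ and $i'j'$ depends only on the relative order of $i,j,i',j'$.

Keep only those $ij$ that have $i$ among the first $m$ branch vertices and $j$ among the last $m$. Two such pairs share their first vertex, share their second vertex, cross, or are nested. Each of these four relations holds pairwise within some set of $m$ pairs. As there is no $K_n$, no extra edges remain. So we have the $1$-subdivision of $K_{m,m}$. This is a fundamental graph of the graphic matroid of $K_{m,m}$ plus a universal vertex, which has an $M(K_{N+1})$-minor. It therefore has the $1$-subdivision of $K_N$ as a pivot-minor.
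\end{proof}

\begin{proof}[Proof of Corollary~\ref{sparse}]
Let $H'$ be given by Theorem~\ref{main}, and let $t=1500|V(H)|$. We use two results from~\cite{CDH}. The first is that $C_4$-free graphs of sufficiently large average degree have $H'$ as a pivot-minor. The second is that $2^t$-connected $C_4$-free graphs are $t$-rank-connected. So if $c$ is large, the vertex set splits into two sets, each inducing a graph whose adjacency matrix has rank at most $t$.

Such a graph has at most $2^t$ classes of vertices with equal neighbourhoods. Each class is independent, and an edge between two classes of size at least two would give a $C_4$. So deleting the singleton classes removes all of its edges.
\end{proof}

\section{Open problems}\label{sec:open}

The main remaining problem is to describe the highly connected graphs that exclude a bipartite pivot-minor. The known examples suggest the following answer, which combines the binary matroid structure announced in~\cite{GGW15} with Geelen's conjecture for vertex-minors.

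\begin{conjecture}\label{full}
For every graph $H$ there exist $k$ and $t$ with the following property. If $G$ is $k$-rank-connected and has no $H$ pivot-minor, then $L(G)$ is at distance at most $t$ from the system of a bipartite graph, a circle graph, or a pivot-minor of a line graph.
\end{conjecture}

By Theorem~\ref{main}, it is enough to prove Conjecture~\ref{full} for bipartite $H$. Theorem~\ref{clique} proves it when $H$ is complete.

Theorems~\ref{ports} and~\ref{improve} make no connectivity assumption. We expect that the zone in the latter is not needed either.

\begin{conjecture}
For every graph $H$ there exist $N$ and $t$ such that every system with root $\PG(N-1,2)$ and no minor $L(H)$ is at distance at most $t$ from a flat system whose parts are all small.
\end{conjecture}

Finally, the connectivity and the rank in Theorem~\ref{main} are linear in $h$, but our graph $H'$ comes from Ramsey theory and is very large.

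\begin{problem}
Can the graph $H'$ in Theorem~\ref{main} be chosen to have a number of vertices that is polynomial in $h$?
\end{problem}

\end{document}
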